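\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{A sharp criterion for convergent points of random power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(z)=\sum_{n\ge1}\eps_na_nz^n$ be a power series with independent uniform signs $\eps_n$. Michelen and Sawhney showed that when $a_n=o(1/\sqrt n)$, the points of the unit circle where $P$ converges almost surely form a set of Hausdorff dimension $1$. We reach this conclusion whenever the $N$ largest of the numbers $|a_n|^2$ sum to $o(\log N)$. This is the weakest possible rearrangement-invariant hypothesis, and it shows that the 1959 divergence condition of Dvoretzky and Erd\H{o}s is exact. If $|a_n|$ is non-increasing, or decays at any polynomial rate, then convergent points exist if and only if $\sum_{n\le N}|a_n|^2=o(\log N)$. In the non-increasing case we find the Hausdorff measure of the set of convergent points in every gauge. At the critical rate we find the exact threshold for the radius of a disc that can trap the partial sums.
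\end{abstract}

\maketitle

\section{Introduction}
Fix complex numbers $a_n$, let $\eps_n\in\{\pm1\}$ be independent uniform signs, and put
\[P(z)=\sum_{n\ge1}\eps_na_nz^n.\]
We parametrize the unit circle by $z=e(\theta)=e^{2\pi i\theta}$ with $\theta\in\mb T=\mb R/\mb Z$, and write $S_N(\theta)=\sum_{n\le N}\eps_na_ne(n\theta)$. Let $\mc C$ be the set of $\theta$ for which $S_N(\theta)$ converges, and $\mc C_w$ the set for which it converges to $w$. Classically, $\mc C$ almost surely has full measure if $\sum|a_n|^2<\infty$ and measure zero otherwise (see \cite{Kah85}). In the second case it may still be nonempty.

Dvoretzky and Erd\H{o}s \cite{DE59} showed that $\mc C$ is almost surely empty if $|a_n|\ge c_n$, where $c_n>0$ decreases to zero and
\begin{equation}\label{eq:DE}
\limsup_{n\to\infty}\frac{c_1^2+\dots+c_n^2}{\log(1/c_n)}>0.
\end{equation}
This applies to $c_n=n^{-1/2}$. Erd\H{o}s asked whether $a_n=o(n^{-1/2})$ forces a convergent point \cite{Erd61}, and later raised the question of what happens whenever \eqref{eq:DE} fails \cite{Erd64}. Michelen and Sawhney \cite{MS25} settled the first question: if $a_n=o(n^{-1/2})$, then almost surely $\dim\mc C=1$, where $\dim$ denotes Hausdorff dimension. We know of no later improvement.

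These two theorems leave a gap even for monotone coefficients. Neither applies, for example, if $|a_n|^2=k/2^{2^k}$ for $2^{2^{k-1}}<n\le2^{2^k}$. Our main result closes this gap, and it places no restriction on where the large coefficients sit. Set
\[V(N)=\sum_{n\le N}|a_n|^2,\qquad V^*(N)=\sup_{|A|=N}\sum_{n\in A}|a_n|^2.\]

\begin{theorem}\label{thm:main}
Suppose that $V^*(N)=o(\log N)$. Then almost surely $\dim\mc C=1$. If in addition $\sum|a_n|^2=\infty$, then almost surely $\dim(\mc C_w\cap\Gamma)=1$ simultaneously for all $w\in\mb C$ and all arcs $\Gamma$.
\end{theorem}

The hypothesis holds if $a_n=o(n^{-1/2})$. It also holds if $|a_n|\le c_n$ for any decreasing null sequence that fails \eqref{eq:DE}, so the Dvoretzky--Erd\H{o}s condition cannot be weakened at all. The statement about $\mc C_w$ is a random counterpart of the theorem of Paley and Weiss \cite{Wei59} on the values of lacunary series. For two large classes of coefficients we obtain a complete answer.

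\begin{corollary}\label{cor:iff}
Suppose that $|a_n|$ is non-increasing, or that $a_n=O(n^{-c})$ for some $c>0$. If $V(N)=o(\log N)$, then almost surely $\dim\mc C=1$. Otherwise $\mc C$ is almost surely empty.
\end{corollary}

In particular, if a null sequence violates the hypothesis of Theorem~\ref{thm:main}, then its decreasing rearrangement almost surely has no convergent point. The rate $n^{-c}$ cannot be replaced by any rate $n^{-o(1)}$ (Remark~\ref{rem:poly}). We do not obtain a necessary and sufficient condition for completely arbitrary sequences; Remark~\ref{rem:general} describes a further source of divergence that appears there.

Theorem~\ref{thm:main} comes from a more precise statement. A \emph{gauge} is a non-decreasing function $h:(0,1]\to(0,\infty)$ with $h(0+)=0$, and $\mc H^h$ is the associated Hausdorff measure on $\mb T$. Put
\[U(t)=\sum_{n:\,|a_n|^2\ge t}|a_n|^2.\]

\begin{theorem}\label{thm:gauge}
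Suppose that $a_n\to0$ and $\sum|a_n|^2=\infty$. Let $h$ be a gauge, and consider the condition
\begin{equation}\label{eq:gauge}
\lim_{t\to0}\frac{\log(h(t)/t)}{U(t)}=+\infty.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:gauge} holds, then almost surely $\mc H^h(\mc C_w\cap\Gamma)=\infty$ for all $w\in\mb C$ and all arcs $\Gamma$.
\item[(b)] If \eqref{eq:gauge} fails and $|a_n|$ is non-increasing, then almost surely $\mc H^h(\mc C)=0$.
\end{enumerate}
\end{theorem}

Finally we consider the critical rate. For $a_n=n^{-1/2}$ there are no convergent points, but Michelen and Sawhney \cite[Remark~1.3]{MS25} observed that some points have bounded partial sums. We determine how close to convergence a point can come. Define
\[\on{rad}(\theta)=\inf_{w\in\mb C}\limsup_{N\to\infty}|S_N(\theta)-w|,\]
and let $j_{0,1}=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

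\begin{theorem}\label{thm:critical}
Suppose that $|a_n|\le n^{-1/2+o(1)}$ and that $\beta=\limsup_N V(N)/\log N$ lies in $(0,\infty)$. Put $r_*=j_{0,1}\sqrt\beta/2$. Then almost surely $\inf_\theta\on{rad}(\theta)=r_*$ and
\[\dim\{\theta:\on{rad}(\theta)\le r\}=1-\frac{r_*^2}{r^2}\qquad\text{for all }r>r_*.\]
\end{theorem}

For $a_n=n^{-1/2}$ the threshold is $r_*=1.2024\ldots$. If $|a_n|$ is non-increasing, the first hypothesis follows from the second, since $n|a_n|^2\le V(n)$. The theorem is in the spirit of results on slow points of Brownian motion \cite{Dav83,Per83} and on bounded rays of tree-indexed random walks \cite{BP94}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Cut the series into consecutive blocks of variance about $1$. At a typical $\theta$, the partial sums in a block resemble a planar Brownian motion run for unit time. They stay within $r$ of a given line segment with probability $e^{-\lambda}$, where $\lambda\asymp r^{-2}$. If $|a_n|$ is monotone, the first $U(t)$ or so blocks have length at most $1/t$. Up to a rotation, each of these is almost constant on arcs of length somewhat less than $t$. One therefore expects about $t^{-1}e^{-\lambda U(t)}$ such arcs to survive. Convergence requires $\lambda\to\infty$, but at no particular speed, which explains \eqref{eq:gauge}.

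From \cite{MS25} we take the overall plan: a one-point estimate by comparison with Brownian motion, a two-point estimate for smoothed events that involve only a sparse set of partial sums, and a second moment argument that yields a measure on $\mc C$. Three changes are needed to reach the sharp condition.

First, in \cite{MS25} the sum of the $k$th block is forced to be $O(k^{-2})$, which is too expensive for blocks of bounded variance. We instead \emph{steer}: each block is asked to move the current partial sum toward the target $w$, up to an error that tends to zero arbitrarily slowly. Each block then corrects the error of the previous one.

Second, without a pointwise bound on $a_n$ a block has no natural spatial scale, so we cannot run a branching process on nested arcs. We multiply Lebesgue measure by one weight of conditional mean $1$ per block. This gives a measure-valued martingale, in the manner of Kahane \cite{Kah87}. Its second moment is controlled by a deterministic kernel that does not depend on the steering, and this lets us treat all $w$ at once.

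Third, a block may mix coefficients of very different sizes. We steer only with its smaller coefficients, and we estimate the kernel by sorting coefficients by size instead of by position. This is the source of the rearrangement invariance.

\subsection{Notation and organization of the paper}
We write $v_n=|a_n|^2$, and call $v(A)=\sum_{n\in A}v_n$ the \emph{mass} of $A\subseteq\mb N$. The notation $X\lesssim Y$ means $X\le CY$, and constants may depend on the sequence $(a_n)$. On $\mb T$, Lebesgue measure is $|\cdot|$, the distance to $0$ is $\|\cdot\|$, and arcs have positive length. Throughout, $(B_u)$ is a planar Brownian motion started at $0$ and normalized by $\mb E|B_u|^2=u$.

Section~\ref{sec:main} proves Theorem~\ref{thm:gauge}(a) and deduces Theorem~\ref{thm:main}. Section~\ref{sec:converse} contains the converse statements and two examples. Section~\ref{sec:critical} proves Theorem~\ref{thm:critical}.

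\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Until Section~\ref{subsec:complete} we assume only that
\begin{equation}\label{eq:standing}
v_n\le\tfrac12,\qquad v_n\to0,\qquad\sum_nv_n=\infty,\qquad U(t)=O(\log(1/t))\ \text{ as }t\to0.
\end{equation}
This will allow us to reuse the lemmas in Section~\ref{sec:critical}.

\subsection{Decomposing the series: blocks, levels and cells}
Let $N_k=\min\{n\ge0:V(n)\ge k\}$. The $k$th \emph{block} is the integer interval $I_k=(N_{k-1},N_k]$. Next list the indices with $a_n\ne0$ in non-increasing order of $v_n$, and cut this list by the same rule into \emph{levels} $A_1,A_2,\dots$. Thus $A_{\le j}=A_1\cup\dots\cup A_j$ is the shortest initial segment of the list with mass at least $j$. Every block and every level has mass in $[1/2,3/2]$. With $t_j=\max_{n\in A_j}v_n$, we have
\begin{equation}\label{eq:tj}
U(t_j)\ge j-1,\qquad\text{and hence}\qquad t_j\lesssim e^{-cj}\quad\text{for some }c>0.
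\end{equation}

Define the \emph{rank} of the $k$th block by
\[m_k=\min\{m\ge1:v(I_k\cap A_{\le m})>1/m\}.\]
We write $m=m_k$ when $k$ is clear. The indices in $I_k\cap A_{\le m-1}$ are \emph{passive}, and the other indices in $I_k$ are \emph{active}. Let $\sigma_k$ be the largest value of $v_n$ at an active index of $I_k$, so that $\sigma_k\le t_m$. Divide the active indices into $m$ \emph{cells}
\[J_{k,i}=\Big\{n\in I_k\text{ active}:\frac{i-1}m\le V(n-1)-(k-1)<\frac im\Big\},\qquad1\le i\le m.\]

\begin{lemma}\label{lem:cells}
At most $2j^2$ blocks have rank at most $j$. In particular $m_k\to\infty$ and $\sum_km_k^{-3}<\infty$. The passive set and each cell of $I_k$ have mass $O(1/m)$. Finally, as $k\to\infty$,
\[v(J_{k,1}\cup\dots\cup J_{k,i})=i/m+o(1)\qquad\text{uniformly in }i.\]
\end{lemma}
\begin{proof}
If $m_k\le j$ then $v(I_k\cap A_{\le j})>1/j$. Since $v(A_{\le j})\le2j$, the first claim follows. By minimality of $m$, the passive mass is at most $2/m$. A cell with its last element removed has mass less than $1/m$, so each cell has mass at most $1/m+t_m\lesssim1/m$. The set of all $n\in I_k$ with $V(n-1)<k-1+i/m$ has mass $i/m+O(\max_{n\ge N_{k-1}}v_n)$. Removing the passive indices from it gives the last claim.
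\end{proof}

The \emph{skeleton} of the $k$th block is the vector $Y_k(\theta)\in\mb C^m$ with coordinates
\[Y_{k,i}(\theta)=\sum_{n\in J_{k,1}\cup\dots\cup J_{k,i}}\eps_na_ne(n\theta).\]
Let $\mc T_k(\theta)$ be the event that $|\sum_{n\in J\cap I}\eps_na_ne(n\theta)|\le m^{-1/4}$ whenever $I$ is an interval and $J$ is a cell or the passive set of $I_k$. Lemma~\ref{lem:cells} and the maximal form of Hoeffding's inequality, applied to real and imaginary parts, give
\begin{equation}\label{eq:tame}
\mb P(\mc T_k(\theta)^c)\lesssim me^{-c\sqrt m}\lesssim m^{-4}
\end{equation}
uniformly in $\theta$. On $\mc T_k(\theta)$ the skeleton tracks the partial sums, in the sense that
\begin{equation}\label{eq:track}
|S_n(\theta)-S_{N_{k-1}}(\theta)-Y_{k,i}(\theta)|\le2m^{-1/4}
\end{equation}
holds for each $n\in I_k$ with some $i$, for each $i$ with some $n\in[N_{k-1},N_k]$, and for $(n,i)=(N_k,m)$. Indeed, in each case the difference consists of an initial piece of the passive sum and at most one piece of a cell.

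For a nonempty set $\mc K\subseteq\mb C^m$ and $0<\rho\le1$, we use the smoothed indicator
\[Z_k(\theta;\mc K,\rho)=\big(1-\rho^{-1}\on{dist}(Y_k(\theta),\mc K)\big)_+\mathbf 1_{\mc T_k(\theta)},\]
where distance is measured in the sup norm. It takes values in $[0,1]$ and depends only on the signs in $I_k$. All correlations will be expressed through
\[R_k(s)=\sum_{i=1}^m\Big|\sum_{n\in J_{k,i}}v_ne(ns)\Big|,\qquad\wt R_k(s)=\sum_{i=1}^m\Big|\sum_{n\in J_{k,i}}a_n^2e(ns)\Big|.\]
By Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:L2}
\int_{\mb T}R_k^2\le2m_k\sigma_k,\qquad\int_{\mb T}\wt R_k^2\le2m_k\sigma_k.
\end{equation}

\subsection{A one-point estimate: the cost of steering}
To steer in every direction we need the skeleton to be two-dimensional. Call $\theta$ \emph{$k$-isotropic} if $\wt R_k(2\theta)\le1/m_k$. By \eqref{eq:L2} and \eqref{eq:tj}, this fails on a set of measure at most $2m_k^3\sigma_k\lesssim m_k^{-3}$. Hence the set $\Theta_{k_0}$ of points that are $k$-isotropic for all $k>k_0$ satisfies
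\begin{equation}\label{eq:Theta}
|\Theta_{k_0}|\to1\qquad\text{as }k_0\to\infty.
\end{equation}

\begin{lemma}\label{lem:donsker}
Let $k\to\infty$ along any sequence, and let $\theta_k$ be $k$-isotropic. The polygonal path that starts at $0$ and equals $Y_{k,i}(\theta_k)$ at time $i/m_k$ converges in law to $B$ in $C([0,1],\mb C)$.
\end{lemma}
\begin{proof}
Put $Y_{k,0}=0$. An increment $X=Y_{k,i'}(\theta_k)-Y_{k,i}(\theta_k)$ with $i<i'$ satisfies $\mb E|X|^2=(i'-i)/m+o(1)$ by Lemma~\ref{lem:cells}, and $|\mb EX^2|\le\wt R_k(2\theta_k)=o(1)$. Its summands are uniformly $o(1)$, and disjoint increments are independent. Lindeberg's theorem therefore gives convergence of the finite-dimensional distributions. Cells have mass $O(1/m)$, so $\mb E|X|^4\le3(\mb E|X|^2)^2\lesssim((i'-i)/m)^2$. Kolmogorov's criterion now gives tightness.
\end{proof}

For $y\in\mb C$ and $r>0$, let $\mc K_{y,r}=\{Y\in\mb C^m:\max_i|Y_i-(i/m)y|\le r\}$.

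\begin{lemma}\label{lem:one-point}
For each $r\in(0,1]$ there are $p(r)\in(0,1)$ and $m(r)$ such that
\[\mb EZ_k(\theta;\mc K_{y,r},r)\ge p(r)\]
whenever $m_k\ge m(r)$, $|y|\le1$ and $\theta$ is $k$-isotropic.
\end{lemma}
\begin{proof}
Put $p(r)=\frac12\inf_{|y|\le1}\mb P(\max_{u\le1}|B_u-uy|<r/2)$, which is positive by the Cameron--Martin formula. If no $m(r)$ works, there are counterexamples $(k,\theta_k,y_k)$ with $k\to\infty$ and $y_k\to y$. Lemma~\ref{lem:donsker} gives $\liminf\mb P(Y_k(\theta_k)\in\mc K_{y_k,r})\ge2p(r)$. In view of \eqref{eq:tame}, this is a contradiction.
\end{proof}

\subsection{Correlations between two points}
In the next estimate it is important that the coefficient of $R_k$ and $\wt R_k$ does not depend on the number of cells.

\begin{lemma}\label{lem:cov}
There is a constant $C_0$ such that, for all $k,\theta,\theta',\mc K,\mc K'$ and $\rho$,
\[\big|\on{Cov}\big(Z_k(\theta;\mc K,\rho),Z_k(\theta';\mc K',\rho)\big)\big|\le\rho^{-2}\big(R_k(\theta-\theta')+\wt R_k(\theta+\theta')+C_0m_k^{-4}\big).\]
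\end{lemma}
\begin{proof}
Convolve $(1-\rho^{-1}\on{dist}(\cdot,\mc K))_+$ in each of the $m$ coordinates with a fixed smooth probability density, rescaled to the disc of radius $m^{-4}$. The resulting function $F:\mb C^m\to[0,1]$ is within $\rho^{-1}m^{-4}$ of the original, and it is still $\rho^{-1}$-Lipschitz in the sup norm. Placing one derivative on the mollifier shows that its second derivatives, in directions of sup norm at most $1$, are $O(\rho^{-1}m^5)$. Define $F'$ from $\mc K'$ in the same way, and put $f=F(Y_k(\theta))$ and $f'=F'(Y_k(\theta'))$. By \eqref{eq:tame}, the covariance in the statement is $\on{Cov}(f,f')+O(\rho^{-1}m^{-4})$.

Let $\Delta_nf=\frac12(f|_{\eps_n=1}-f|_{\eps_n=-1})$. Let $\eps^x$ be obtained from $\eps$ by resampling each sign independently with probability $1-x$. We use the standard identity (see, e.g., \cite{BGH01})
\begin{equation}\label{eq:cov-id}
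\on{Cov}(f,f')=\int_0^1\mb E\sum_n\Delta_nf(\eps)\,\Delta_nf'(\eps^x)\,dx.
\end{equation}
To check it, note that in terms of Walsh coefficients the integrand is $\sum_{A\ne\emptyset}|A|x^{|A|-1}\widehat f(A)\widehat{f'}(A)$.

Fix any two sign vectors $\eps,\eps'$. Let $\mathbf 1_{\ge i}\in\mb C^m$ be the indicator vector of the coordinates $i,\dots,m$. The derivative of $F$ at $Y_k(\theta)$ in the direction $\zeta\mathbf 1_{\ge i}$ is real-linear in $\zeta\in\mb C$. It therefore equals $\on{Re}(\xi_i\zeta)$ for some $\xi_i=\xi_i(\eps)$ with $|\xi_i|\le\rho^{-1}$. For $n\in J_{k,i}$, changing $\eps_n$ moves the skeleton by $\pm2a_ne(n\theta)\mathbf 1_{\ge i}$, so
\[\Delta_nf(\eps)=\on{Re}(\xi_ia_ne(n\theta))+O(\rho^{-1}m^5v_n).\]
Both $\Delta_nf$ and the main term have modulus at most $\rho^{-1}|a_n|$. The same statements hold for $f'$ at $\eps'$, with coefficients $\xi_i'$. Using $2\on{Re}(z)\on{Re}(z')=\on{Re}(z\overline{z'}+zz')$, we obtain
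\[\Delta_nf(\eps)\Delta_nf'(\eps')=\tfrac12\on{Re}\Big(\xi_i\overline{\xi_i'}\,v_ne(n(\theta-\theta'))+\xi_i\xi_i'\,a_n^2e(n(\theta+\theta'))\Big)+O(\rho^{-2}m^5|a_n|^3).\]
Now sum over $n\in J_{k,i}$ and then over $i$. The main terms contribute at most $\rho^{-2}(R_k(\theta-\theta')+\wt R_k(\theta+\theta'))$ in modulus. The errors contribute $O(\rho^{-2}m^5t_m^{1/2})$, which is $O(\rho^{-2}m^{-4})$ by \eqref{eq:tj}. Inserting this into \eqref{eq:cov-id} proves the lemma.
\end{proof}

We next sum the correlations over all blocks. Let $(\lambda_j)$ be non-decreasing with $1\le\lambda_j\le j$, and set
\begin{equation}\label{eq:Phi}
\Phi=\sum_k\lambda_{m_k}R_k,\qquad\wt\Phi=\sum_k\lambda_{m_k}\wt R_k,\qquad g(t)=\sum_{j\ge1}\min(t,t_j)e^{2j\lambda_j}.
\end{equation}

\begin{lemma}\label{lem:exp}
For $0<t\le1/2$ we have $\int_{\|s\|\le t}e^{\Phi(s)}\,ds\lesssim g(t)$, and the same holds for $\wt\Phi$.
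\end{lemma}
\begin{proof}
Split the sum over each cell according to levels. A cell in a block of rank $m$ meets only levels $j\ge m$. Therefore $\Phi\le\sum_j\Phi_j$, where
\[\Phi_j(s)=\lambda_j\sum_J\Big|\sum_{n\in J\cap A_j}v_ne(ns)\Big|\]
and $J$ runs over the cells of blocks of rank at most $j$. These cells are disjoint, and by Lemma~\ref{lem:cells} there are at most $2j^3$ of them. Hence
\[\Phi_j\le\tfrac32\lambda_j,\qquad\int_{\mb T}\Phi_j^2\le2j^3\lambda_j^2\sum_{n\in A_j}v_n^2\le3j^5t_j.\]
So $\mc B_j=\{\Phi_j>j^{-2}\}$ has measure at most $3j^9t_j$, and almost every $s$ lies in only finitely many $\mc B_j$. If $s$ lies in none of them, then $\Phi(s)\le2$. If $j$ is the last index with $s\in\mc B_j$, then $\Phi(s)\le\frac32j\lambda_j+2$. It follows that
\[\int_{\|s\|\le t}e^{\Phi(s)}\,ds\lesssim t+\sum_jj^9\min(t,t_j)e^{3j\lambda_j/2}\lesssim g(t).\]
Only the moduli of the coefficients were used, so the argument also applies to $\wt\Phi$.
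\end{proof}

\subsection{A martingale of measures}
Let $\mc F_k$ be the $\sigma$-algebra generated by the signs $\eps_n$ with $n\le N_k$. Fix deterministic Borel functions $\kappa_k:\mb T^2\to[0,\infty)$ for $k\ge1$, and put $\kappa=\sum_k\kappa_k$. A \emph{weight system} consists of an integer $k_0$, a Borel set $\Theta\subseteq\mb T$, and for each $k>k_0$ a bounded $\mc F_k$-measurable random Borel function $W_k:\Theta\to[0,\infty)$, such that
\begin{equation}\label{eq:weights}
\mb E[W_k(\theta)\mid\mc F_{k-1}]=1,\qquad\mb E[W_k(\theta)W_k(\theta')\mid\mc F_{k-1}]\le e^{\kappa_k(\theta,\theta')}
\end{equation}
for all $\theta,\theta'\in\Theta$. For $k\ge k_0$, set $L_k=\prod_{k_0<i\le k}W_i$ and $d\mu_k=\mathbf 1_\Theta L_k\,d\theta$. The energy of a measure with respect to a kernel $G:\mb T\to[0,\infty]$ is
\[\mc I_G(\mu)=\iint G(\theta-\theta')\,d\mu(\theta)\,d\mu(\theta').\]
When $G$ is integrable, this also makes sense for signed measures with bounded density.

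\begin{lemma}\label{lem:mart}
Suppose that $\iint G(\theta-\theta')e^{\kappa(\theta,\theta')}\,d\theta\,d\theta'<\infty$. There are numbers $\eta_k\to0$, depending only on $G$ and $(\kappa_k)$, such that every weight system satisfies
\[\sup_k\mb E\,\mc I_G(\mu_k)<\infty\qquad\text{and}\qquad\mb E\,\mc I_G(\mu_l-\mu_k)\le\eta_k^2\quad\text{for }l\ge k\ge k_0.\]
\end{lemma}
\begin{proof}
Write $L_k'=L_k(\theta')$ and $L_k=L_k(\theta)$. Iterating \eqref{eq:weights} gives $\mb E[L_kL_k']\le e^{\kappa_1+\dots+\kappa_k}$, which proves the first claim. Since $L_k$ and $L_k'$ are martingales,
\[\mb E[(L_l-L_k)(L_l'-L_k')]=\mb E[L_lL_l']-\mb E[L_kL_k']\le\mb E[L_kL_k']\big(e^{\kappa_{k+1}+\dots+\kappa_l}-1\big)\le e^\kappa-e^{\kappa_1+\dots+\kappa_k}.\]
Let $\eta_k^2$ be the integral of the right-hand side against $G(\theta-\theta')$ over $\mb T^2$. It tends to zero by dominated convergence.
\end{proof}

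To verify the hypothesis of this lemma, we will use the fact that $(\theta,\theta')\mapsto(\theta-\theta',\theta+\theta')$ preserves Lebesgue measure on $\mb T^2$.

\subsection{Completing the proof}\label{subsec:complete}
Assume now the hypotheses of Theorem~\ref{thm:gauge}(a). Multiplying all $a_n$ by a small constant can only decrease $U$, and does not affect the conclusion. We may thus assume $v_n\le1/2$. Since $h$ is bounded, \eqref{eq:gauge} gives $U(t)=o(\log(1/t))$, so \eqref{eq:standing} holds. We begin by choosing a kernel adapted to $h$.

\begin{lemma}\label{lem:kernel}
One can choose $\lambda_j\to\infty$ in \eqref{eq:Phi}, and an integrable lower semicontinuous kernel $G\ge1$ with nonnegative Fourier coefficients, so that:
\begin{enumerate}
\item[(i)] $\int_{\mb T}Ge^\Phi<\infty$ and $\int_{\mb T}e^{\wt\Phi}<\infty$;
\item[(ii)] every nonzero positive measure $\mu$ with $\mc I_G(\mu)<\infty$ has $\mc H^h(\on{supp}\mu)=\infty$.
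\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:gauge} and \eqref{eq:tj}, the numbers $\omega_j=j^{-1}\inf_{s\le t_j}\log(h(s)/s)$ tend to infinity. Choose a non-decreasing sequence $\lambda_j\to\infty$ with $1\le\lambda_j\le j$, and with $4\lambda_j+1\le\omega_j$ for all large $j$. As $h$ is non-decreasing, $\min(t,t_j)\le e^{-j\omega_j}h(t)$. Also $t/h(t)\to0$. Dominated convergence gives
\begin{equation}\label{eq:little-o}
\sum_j\min(t,t_j)e^{4j\lambda_j}=o(h(t))\qquad\text{as }t\to0.
\end{equation}
The same bound shows that the series defining $g$ converges uniformly, so $g$ is finite and continuous. The function $\psi(x)=x\log^2(3+x)$ is increasing and convex on $[0,\infty)$, so $\psi(\sum_jx_j)\le\sum_jx_j\log^2(3+2^jx_j)$. Take $x_j=\min(1,t_j/t)e^{2j\lambda_j}$. Then $\log^2(3+2^jx_j)\lesssim e^{2j\lambda_j}$, and \eqref{eq:little-o} yields
\begin{equation}\label{eq:psi}
t\,\psi(g(t)/t)=o(h(t)).
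\end{equation}

The ratio $g(t)/t$ is continuous and non-increasing, and it tends to infinity as $t\to0$. So for all $i$ beyond some $i_0\ge1$ there is $\tau_i<1/2$ with $g(\tau_i)=2^i\tau_i$, and $\tau_i$ decreases to zero. Define
\[G(s)=1+\sum_{i>i_0}\frac{(1-\|s\|/\tau_i)_+}{i^2g(\tau_i)}.\]
Each summand is continuous and nonnegative, with nonnegative Fourier coefficients. By Lemma~\ref{lem:exp}, we have $\int Ge^\Phi\lesssim g(1/2)+\sum_ii^{-2}$ and $\int e^{\wt\Phi}\lesssim g(1/2)$. This proves (i), and also that $G$ is integrable.

For (ii), choose $M$ so that $T=\{\theta\in\on{supp}\mu:G*\mu(\theta)\le M\}$ has $\mu(T)>0$. An arc of length at most $\tau_i/2$ that meets $T$ has $\mu$-measure at most $2Mi^22^i\tau_i$. An arc $\Gamma$ of length $t\in[\tau_i,\tau_{i-1})$ is a union of at most $3t/\tau_i$ arcs of length at most $\tau_i/2$, and $g(t)/t\ge2^{i-1}$. Thus by \eqref{eq:psi},
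\[\mu(T\cap\Gamma)\le6Mi^22^it\lesssim Mt\,\psi(g(t)/t)=o(h(t)).\]
Summing over any cover of $T$ by short arcs shows that $\mc H^h(T)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}(a)]
Take $\lambda_j$ and $G$ from Lemma~\ref{lem:kernel}, and put
\[\kappa_k(\theta,\theta')=\lambda_{m_k}\big(R_k(\theta-\theta')+\wt R_k(\theta+\theta')+C_0m_k^{-4}\big).\]
Then $\kappa=\Phi(\theta-\theta')+\wt\Phi(\theta+\theta')+O(1)$ by Lemma~\ref{lem:cells}. By Lemma~\ref{lem:kernel}(i), Lemma~\ref{lem:mart} applies and provides numbers $\eta_k\to0$. On signed measures with bounded density, $\|\mu\|_G=\mc I_G(\mu)^{1/2}=(\sum_n\widehat G(n)|\widehat\mu(n)|^2)^{1/2}$ is a seminorm, and $\|\mu\|_G\ge|\mu(\mb T)|$.

Since $\lambda_m\to\infty$, we may choose $r_m\in(0,1]$ tending to zero so slowly that, for all large $m$,
\begin{equation}\label{eq:slow}
m\ge m(r_m)\qquad\text{and}\qquad(r_m\,p(r_m))^{-2}\le\lambda_m.
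\end{equation}
By countability, it suffices to treat one closed arc $\Gamma$ and all $w$ in one square $[-Q,Q)^2$ with $Q\in\mb N$. Fix $\delta>0$, and choose $k_0<k_1<\cdots$ with $\eta_{k_l}\le\delta4^{-l}$. Take $k_0$ so large that \eqref{eq:slow} holds for $m=m_k$ whenever $k>k_0$, and that $\Theta=\Theta_{k_0}\cap\Gamma$ has measure at least $|\Gamma|/2$. The latter is possible by \eqref{eq:Theta}.

\emph{The weights.} Obtain $w^{(l)}$ from $w$ by rounding its real and imaginary parts down to multiples of $2^{-l}$. For $k_l<k\le k_{l+1}$, the target of the $k$th block is $w_k=w^{(l)}$. For $\theta\in\Theta$ and $r=r_{m_k}$, set
\[x=S_{N_{k-1}}(\theta)-w_k,\qquad y=-\frac{x}{\max(1,|x|)},\qquad W_k^w(\theta)=\frac{Z_k(\theta;\mc K_{y,r},r)}{\mb E[Z_k(\theta;\mc K_{y,r},r)\mid\mc F_{k-1}]}.\]
Conditioning on $\mc F_{k-1}$ fixes $y$ and does not affect the signs in $I_k$. So the denominator is at least $p(r)$ by Lemma~\ref{lem:one-point}. Lemma~\ref{lem:cov} and \eqref{eq:slow} then give
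\[\mb E[W_k^w(\theta)W_k^w(\theta')\mid\mc F_{k-1}]\le1+\kappa_k(\theta,\theta').\]
Hence each $w$ defines a weight system. Denote its measures by $\mu_k^w$.

\emph{Survival for all targets.} The difference $\mu^w_{k_{l+1}}-\mu^w_{k_l}$ depends on $w$ only through $w^{(l)}$, which takes $4Q^24^l$ values. Lemma~\ref{lem:mart} therefore gives
\[\mb E\sum_{l\ge0}\sup_w\|\mu^w_{k_{l+1}}-\mu^w_{k_l}\|_G\le\sum_{l\ge0}\big(4Q^24^l\eta_{k_l}^2\big)^{1/2}\le4Q\delta.\]
With probability at least $1-16Q\delta/|\Gamma|$, the sum inside the expectation is at most $|\Gamma|/4$. On this event, for every $w$, the measures $\mu_{k_l}^w$ have bounded energy and total mass in $[|\Gamma|/4,2]$. Let $\mu^w$ be a subsequential weak limit. It is nonzero, and it has finite energy because $G$ is lower semicontinuous. By Lemma~\ref{lem:kernel}(ii), $\mc H^h(\on{supp}\mu^w)=\infty$.

\emph{Convergence on the support.} Put $e_k=2r_{m_k}+2m_k^{-1/4}$, so that $e_k\to0$. If $W_k^w(\theta)>0$, then \eqref{eq:track} and the choice of $y$ give
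\begin{align*}
|S_{N_k}(\theta)-w_k|&\le\big(|S_{N_{k-1}}(\theta)-w_k|-1\big)_++e_k,\\
\max_{n\in I_k}|S_n(\theta)-w_k|&\le|S_{N_{k-1}}(\theta)-w_k|+e_k.
\end{align*}
These are closed conditions on $\theta$, so they hold for all $k>k_0$ at every $\theta\in\on{supp}\mu^w$. Since $w_k\to w$, the numbers $d_k=|S_{N_k}(\theta)-w|$ satisfy $d_k\le(d_{k-1}-1)_++o(1)$. This forces $d_k\to0$, and the second inequality then gives $S_n(\theta)\to w$. Thus $\on{supp}\mu^w\subseteq\mc C_w\cap\Gamma$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sum v_n<\infty$, then $\mc C$ almost surely has full measure, so assume $\sum v_n=\infty$. The hypothesis forces $a_n\to0$. Let $N$ be the number of indices with $v_n\ge t$. For small $t$ we have $tN\le U(t)=V^*(N)\le\sqrt N$, and so $N\le t^{-2}$. Hence $U(t)=o(\log(1/t))$. Now apply Theorem~\ref{thm:gauge}(a) with $h(t)=t^\alpha$ for each rational $\alpha\in(0,1)$.
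\end{proof}

Conversely, $V^*(N)\le U(1/N)+1$, so for null sequences the hypothesis of Theorem~\ref{thm:main} is equivalent to $U(t)=o(\log(1/t))$. For a positive decreasing null sequence, this is exactly the negation of \eqref{eq:DE}.

\section{Proofs of Corollary~\ref{cor:iff} and Theorem~\ref{thm:gauge}(b)}\label{sec:converse}
The converse statements follow from a quantitative form of the covering argument of Dvoretzky and Erd\H{o}s \cite{DE59}. Suppose that $a_n\to0$ and $\sum v_n=\infty$. Let $D(t)$ be the largest number of disjoint intervals in $\mb N$, each of diameter at most $1/t$ and mass at least $1$. It is finite, and it tends to infinity as $t\to0$.

\begin{lemma}\label{lem:cover}
Let $h$ be a gauge or the constant function $1$. Suppose that for some $C>0$ we have $h(t)\le te^{CD(t)}$ along a sequence $t\to0$. Then almost surely $\mc H^h(\mc C)=0$, which for $h=1$ means that $\mc C$ is empty.
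\end{lemma}
\begin{proof}
Let $I$ be an interval of diameter at most $1/t$ and mass $v>0$. Put $X(\theta)=\sum_{n\in I}\eps_na_ne((n-\min I)\theta)$. Since $\mb E|X(\theta)|^4\le3v^2$, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\mb P\big(|X(\theta)|\ge\sqrt v/2\big)\ge3/16.
\end{equation}
If $\Gamma$ is an arc of length at most $t/1000$, then $\mb E\int_\Gamma|X'|\le2\pi\sqrt v/1000$. So $\int_\Gamma|X'|>\sqrt v/4$ with probability less than $1/16$. It follows that $\inf_\Gamma|X|\ge\sqrt v/4$ with probability at least $1/8$.

Choose $\ell\in\mb N$ with $(7/8)^\ell\le e^{-C-1}$. Let $n_0$ be so large that $v_n\le1/(2\ell)$ for $n\ge n_0$, and set
\[E_{n_0}=\{\theta:|S_n(\theta)-S_{n'}(\theta)|<(32\ell)^{-1/2}\text{ for all }n,n'\ge n_0\}.\]
Then $\mc C\subseteq\bigcup_{n_0}E_{n_0}$. At least $D(t)-n_0$ of the intervals counted by $D(t)$ lie beyond $n_0$. Each of these contains $\ell$ disjoint subintervals of mass at least $1/(2\ell)$. By independence, $\Gamma$ meets $E_{n_0}$ with probability at most $e^{-(C+1)(D(t)-n_0)}$.

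Divide $\mb T$ into $\lceil1000/t\rceil$ equal arcs. Along the given sequence of $t$, the expected sum of $h(|\Gamma|)$ over the arcs that meet $E_{n_0}$ is $O_{C,n_0}(e^{-D(t)})$. This tends to zero, so Fatou's lemma gives $\mc H^h(E_{n_0})=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}(b)]
The indices with $v_n\ge t$ form an initial interval of mass $U(t)$. Cut it greedily into minimal intervals of mass at least $1$, discarding the remainder. Each piece has mass at most $1+v_1$ and diameter at most $1/t$. Hence $D(t)\ge U(t)/(1+v_1)-1$, and the failure of \eqref{eq:gauge} implies the hypothesis of Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
In the non-increasing case $V^*=V$. If $a_n=O(n^{-c})$, then $V^*(N)\le V(N^{1/(2c)})+O(1)$. So in both cases Theorem~\ref{thm:main} applies when $V(N)=o(\log N)$.

Suppose instead that $\limsup V(N)/\log N>0$. We may assume $a_n\to0$, since otherwise $\mc C$ is empty. Cutting $[1,N]$ greedily gives $D(1/N)\ge V(N)/(1+\max_nv_n)-1$. Now apply Lemma~\ref{lem:cover} with $h=1$.
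\end{proof}

\begin{remark}\label{rem:poly}
For any positive $\phi(n)=n^{-o(1)}$ there is a null sequence $a_n=O(\phi(n))$ with $V(N)=o(\log N)$ for which $\mc C$ is almost surely empty. Let $M_k=5^{kb_k}$, where the positive integers $b_k$ are non-decreasing and unbounded. Put $a_n=2^{-k}$ for $M_k\le n<M_k+4^k$, and $a_n=0$ elsewhere. Then $V(N)\le k$ for $N<M_{k+1}$, so $V(N)=o(\log N)$. If $b_k$ grows slowly enough, then $\phi(n)\ge e^{-o(k)}$ on the $k$th interval, so $a_n=O(\phi(n))$. However $D(4^{-k})\ge k$, so Lemma~\ref{lem:cover} applies with $h=1$.
\end{remark}

\begin{remark}\label{rem:general}
For arbitrary sequences, neither Theorem~\ref{thm:main} nor Lemma~\ref{lem:cover} has a converse. A Hadamard lacunary series with $a_n\to0$ always has convergent points \cite{Wei59}, however slowly its coefficients decay.

In the other direction, support $(a_n)$ on successive arithmetic progressions of lengths $L_k$, with $a_n=L_k^{-1/2}$ on the $k$th one. Take the $L_k$ to be powers of $2$ with $L_k\to\infty$ and $\sum_k2^{-L_k}=\infty$. Almost surely, infinitely many of the progressions carry the Rudin--Shapiro signs \cite{Rud59}. The sums $X_1,X_2$ over the two halves of such a progression satisfy $|X_1|^2+|X_2|^2=1$ at every $\theta$, so $\mc C$ is empty. Yet by taking large gaps we can make $D(t)$ grow as slowly as we like. A criterion for all sequences would have to account for rare sign patterns of this kind.
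\end{remark}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}
Fix $b>0$ and $0<\delta<\min(b,1/8)$, and put $r=r_*/\sqrt b$. We will show that each of the following holds almost surely.
\begin{enumerate}
\item[(L)] If $1-b-2\delta>0$, then $\dim\{\on{rad}\le(1+\delta)r\}\ge1-b-2\delta$.
\item[(U)] The set $\{\on{rad}<r\}$ is empty if $1-b+2\delta\le0$, and has dimension at most $1-b+2\delta$ otherwise.
\end{enumerate}
The sets $\{\on{rad}\le r\}$ increase with $r$, so the theorem follows by taking all rational $b$ and $\delta$.

\subsection*{Rescaling and Brownian estimates}
Both statements are unchanged if we multiply all $a_n$ by a positive constant and keep $b,\delta$ fixed. We may therefore assume that $v_n\le1/2$, and that $r<1/6$ is as small as we wish in terms of $b$ and $\delta$. Note that $j_{0,1}^2/(4r^2)=b/\beta$. Put
\[p=e^{-(b+\delta)/\beta},\qquad q=e^{-(b-\delta)/\beta}.\]

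The generator of $B$ is one quarter of the Laplacian. By the eigenfunction expansion, the transition density of $B$ killed outside the unit disc equals $e^{-j_{0,1}^2T/4}(\varphi(x)\varphi(y)+o(1))$ at time $T\to\infty$, uniformly in $x,y$. Here $\varphi$ is the positive normalized principal Dirichlet eigenfunction. By Brownian scaling, for small enough $r$ we have
\begin{gather}
\inf_{|x|\le r/2}\mb P\Big(\max_{u\le1}|x+B_u|<r,\ |x+B_1|<r/4\Big)\ge2p,\label{eq:BM-low}\\
\mb P\big(B[0,1]\text{ lies in some closed disc of radius }r\big)\le q/2.\label{eq:BM-up}
\end{gather}
For \eqref{eq:BM-up} we used that every disc of radius $r$ containing $0$ lies in one of $O(\eta^{-2})$ fixed discs of radius $(1+\eta)r$, where $\eta$ is small in terms of $b$ and $\delta$.

For small $t$ we have $U(t)\le V(t^{-2})\lesssim\log(1/t)$, so \eqref{eq:standing} holds. We use the blocks, ranks and cells of Section~\ref{sec:main}. Since $k\le V(N_k)\le(\beta+o(1))\log N_k$, the bound on $a_n$ gives $\sigma_k\le e^{-(1-o(1))k/\beta}$. Also $\sigma_k\lesssim e^{-cm_k}$ by \eqref{eq:tj}. Together these give, for every fixed $\gamma\in(0,1)$,
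\begin{equation}\label{eq:sigma}
m_k^9\sigma_k\lesssim\sigma_k^{1-\gamma/2}\lesssim e^{-(1-\gamma)k/\beta}.
\end{equation}
Implied constants in this section may depend on $b,\delta,r$ and $\gamma$.

\subsection*{The lower bound}
For $|x|\le r/2$, let
\[\mc K_x=\{Y\in\mb C^m:\max_i|x+Y_i|\le r,\ |x+Y_m|\le r/4\}.\]
Take $k_0$ large and $\Theta=\Theta_{k_0}$. By \eqref{eq:BM-low} and the compactness argument of Lemma~\ref{lem:one-point}, we have $\mb EZ_k(\theta;\mc K_x,\delta r)\ge p$ for all $k>k_0$, $\theta\in\Theta$ and $|x|\le r/2$. We may also assume that $2m_k^{-1/4}\le r/8$ for $k>k_0$. With $x=S_{N_{k-1}}(\theta)-S_{N_{k_0}}(\theta)$, define
\[W_k(\theta)=\frac{Z_k(\theta;\mc K_x,\delta r)}{\mb E[Z_k(\theta;\mc K_x,\delta r)\mid\mc F_{k-1}]}\quad\text{if }|x|\le r/2,\qquad W_k(\theta)=1\quad\text{otherwise}.\]
By \eqref{eq:track} and induction on $k$, if $L_k(\theta)>0$ then
\begin{equation}\label{eq:trapped}
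|S_{N_k}(\theta)-S_{N_{k_0}}(\theta)|\le r/2,\qquad\max_{n\in I_k}|S_n(\theta)-S_{N_{k_0}}(\theta)|\le(1+\delta)r+2m_k^{-1/4}.
\end{equation}

Let $\mc B_k=\{R_k+\wt R_k>m_k^{-4}\}$. By \eqref{eq:L2} and \eqref{eq:sigma}, $|\mc B_k|\lesssim e^{-(1-\gamma)k/\beta}$. If $\theta-\theta'$ or $\theta+\theta'$ lies in $\mc B_k$, put $\kappa_k(\theta,\theta')=\log(1/p)$. Otherwise put $\kappa_k(\theta,\theta')=(p\delta r)^{-2}(C_0+2)m_k^{-4}$. Then \eqref{eq:weights} holds, in the first case because $W_k\le1/p$, and in the second by Lemma~\ref{lem:cov}. For almost every pair the first case occurs finitely often. Considering its last occurrence, we get
\[e^{\kappa(\theta,\theta')}\lesssim1+\sum_kp^{-k}\big(\mathbf 1_{\mc B_k}(\theta-\theta')+\mathbf 1_{\mc B_k}(\theta+\theta')\big).\]
Let $\alpha=1-b-2\delta>0$ and $G(s)=\|s\|^{-\alpha}$. Since $\int_{\mc B}G\lesssim|\mc B|^{1-\alpha}$ for every Borel set $\mc B$,
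\[\iint G(\theta-\theta')e^{\kappa(\theta,\theta')}\,d\theta\,d\theta'\lesssim1+\sum_k\exp\Big(\frac k\beta\big(b+\delta-(1-\gamma)(b+2\delta)\big)\Big).\]
This is finite if $\gamma$ is small.

We now apply Lemma~\ref{lem:mart} twice. With the kernel $1$, it shows that the nonnegative martingale $\mu_k(\mb T)$ has a positive limit with probability tending to $1$ as $k_0\to\infty$. With the kernel $G$ and Fatou's lemma, it shows that $\liminf_k\mc I_G(\mu_k)<\infty$ almost surely. When both events occur, some subsequential weak limit of $\mu_k$ is nonzero and has finite $\alpha$-energy. Its support then has dimension at least $\alpha$ by Frostman's energy criterion. The closed conditions \eqref{eq:trapped} hold on this support for all $k>k_0$, which proves (L).

\subsection*{The upper bound}
Let $\mc D_k(\theta)$ be the event that the points $S_n(\theta)$, $N_{k-1}\le n\le N_k$, lie in some closed disc of radius $r$. It depends only on the signs in $I_k$, so for fixed $\theta$ these events are independent. For $k_0$ large and $k>k_0$, we claim that
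\begin{equation}\label{eq:Dk}
\mb P(\mc D_k(\theta))\le e^{-1/6}\ \text{ for all }\theta,\qquad\mb P(\mc D_k(\theta))\le q\ \text{ for $k$-isotropic }\theta.
\end{equation}
The first bound follows from \eqref{eq:PZ}, because $\sqrt{v(I_k)}/2>1/3>2r$. For the second, \eqref{eq:track} shows that on $\mc D_k(\theta)\cap\mc T_k(\theta)$ the polygonal path of Lemma~\ref{lem:donsker} lies in a disc of radius $r+o(1)$. The radius of the smallest enclosing disc is a continuous function of the path. So the bound follows from Lemma~\ref{lem:donsker}, \eqref{eq:tame} and \eqref{eq:BM-up}.

Fix $0<\gamma<\min(\delta,\beta/12)$. By the definition of $\beta$, there is a sequence of $K\to\infty$ along which $\log N_K\sim K/\beta$. For such $K$, write $N=N_K$ and $M=\lceil N^{1+\gamma}\rceil$. Let $X_K$ count the points $\theta$ of the grid $M^{-1}\mb Z/\mb Z$ at which $\mc D_k(\theta)$ holds for all $k_0<k\le K$.

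For large $K$, the frequencies $2n$ with $n\le N$ are distinct modulo $M$. So for $l\le K$, the bound \eqref{eq:L2} also holds for the average of $\wt R_l(2\theta)^2$ over the grid. By \eqref{eq:sigma}, only $O(Me^{-(1-\gamma)l/\beta})$ grid points fail to be $l$-isotropic. Group the grid points by the last $l\in(k_0,K]$ at which isotropy fails, taking $l=k_0$ if there is none. Then \eqref{eq:Dk} gives, with constants depending also on $k_0$,
\begin{align*}
\mb EX_K&\lesssim M\sum_{l=k_0}^Ke^{-(1-\gamma)l/\beta}e^{-l/6}q^{K-l}\le MK\big(q^K+e^{-(1-\gamma)K/\beta-K/6}\big)\\
&\le N^{1-b+\delta+\gamma+o(1)}+N^{2\gamma-\beta/6+o(1)}.
\end{align*}
Thus $\mb EX_K=o(N^\alpha)$, where now $\alpha=\max(0,1-b+2\delta)$. By Fatou's lemma, $\liminf_KX_KN_K^{-\alpha}=0$ almost surely.

It remains to pass from the grid to the circle. We have $\sum_{l\le n}l^2v_l\le n^{2+o(1)}$ and $|S_n''|\lesssim n^3$. Hoeffding's inequality on a net of $n^3$ points and the Borel--Cantelli lemma show that, almost surely, $\sup_\theta|S_n'(\theta)|\le n^{1+\gamma/2}$ for all large $n$. Hence $\max_{n\le N}\sup_\theta|S_n'(\theta)|=o(M)$.

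Let $E_{k_0}$ be the set of $\theta$ for which all $S_n(\theta)$ with $n\ge N_{k_0}$ lie in one disc of radius $r-1/k_0$. For large $K$, every point of $E_{k_0}$ is within $1/M$ of a grid point counted by $X_K$. So almost surely $E_{k_0}$ has dimension at most $\alpha$, and it is empty if $\alpha=0$. Since $\{\on{rad}<r\}$ is the increasing union of the sets $E_{k_0}$, this proves (U) and completes the proof of Theorem~\ref{thm:critical}.\qed

\end{document}
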